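\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\title[Fractional expansions of extreme eigenvalues]{Complete fractional expansions for the extreme eigenvalues of Toeplitz matrices and killed heavy-tailed random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider symmetric Toeplitz matrices whose symbol has a single zero, of arbitrary real order $\alpha>0$, and an expansion in fractional powers at that zero. The leading behaviour of the $k$-th smallest eigenvalue has been known since the early 1960s. We prove that this eigenvalue has an asymptotic expansion to all orders, in fractional powers of the matrix size and their logarithms, and we compute the first correction explicitly. For the symbol $|2\sin(\theta/2)|^\alpha$, the expansion is a series in integer powers if and only if $\alpha$ is an even integer. The results apply to heavy-tailed random walks killed outside an interval.
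\end{abstract}

\maketitle

\section{Introduction and overview of the results}

Kill a symmetric random walk on $\bb Z$, with characteristic function $\phi$, when it leaves an interval of $n$ sites. Its long-time behaviour is governed by the smallest eigenvalues $\lambda_{1,n}\le\lambda_{2,n}\le\cdots$ of the Toeplitz matrix with symbol $a=1-\phi$. For heavy-tailed steps, $a$ has a zero of fractional order at the origin. The same matrices arise as finite difference approximations of the fractional Laplacian.

If $a(\theta)\sim\mu|\theta|^\alpha$, then for each fixed $k$
\begin{equation}\label{eq:classical}
\lambda_{k,n}\sim\mu\Lambda_k n^{-\alpha},
\end{equation}
where $\Lambda_k$ is the $k$-th Dirichlet eigenvalue of $(-\Delta)^{\alpha/2}$ on $(0,1)$. This is due to Kac, Murdock and Szeg\H{o} \cite{KMS} for $\alpha=2$, and to Parter, Widom and Kesten \cite{Parter,Widom61,Kesten} for other orders. See also \cite{BoW}.

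For $\alpha=2$, Widom \cite{Widom58} found the next term. There is now a precise theory for smooth symbols with non-degenerate extrema \cite{DIK,BBGM15}, on which fast extrapolation algorithms are based \cite{EGS}. The symbol $(2\sin(\theta/2))^4$ is treated in \cite{BBGM18}. These works use the smoothness of $a$ at its zero. For fractional orders, finite-size corrections have been studied numerically \cite{ZRK}. To the best of our knowledge, it has remained open whether \eqref{eq:classical} continues to a full asymptotic series, and in which powers of $n$, for every $\alpha$ that is not an even integer. This includes the model symbol $|2\sin(\theta/2)|^\alpha$.

There are two difficulties. The two endpoints of the interval interact at leading order, so the problem does not split into two half-line problems. Moreover, the limiting eigenfunctions behave like $x^{\alpha/2}$ at the boundary, so the integrals of ordinary perturbation theory diverge from relative order $1/n$ onwards.

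\subsection*{Overview of the results}
We answer the question for all $\alpha>0$. The symbols are even, smooth and positive away from the origin, and satisfy
\[
a(\theta)\sim\mu|\theta|^\alpha\Big(1+\sum_{\gamma\in R}\kappa_\gamma|\theta|^\gamma\Big),\qquad\theta\to0 .
\]

\subsubsection*{1. Expansion to all orders}
Theorem~\ref{thm:main} states that
\[
n^\alpha\lambda_{k,n}\sim\sum_{\gamma}n^{-\gamma}P_\gamma(\log n).
\]
Here the $P_\gamma$ are polynomials, and $\gamma$ runs over the additive semigroup generated by $R$ and by $1,\,1+\alpha,\,1+2\alpha,\dots$

\subsubsection*{2. The first correction}
Let $\gamma=\min R$. Theorem~\ref{thm:first} gives the explicit first correction, at order $n^{-\gamma}$, $n^{-1}\log n$ or $n^{-1}$ according to whether $\gamma<1$, $\gamma=1$ or $\gamma>1$. The walk with steps proportional to $|x|^{-1-\alpha}$ passes through all three regimes as $\alpha$ varies.

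\subsubsection*{3. Powers created by the boundary}
The exponents $1+j\alpha$ are not visible in the expansion of the symbol. Theorem~\ref{thm:pure} shows that the first of them does occur, even for $|2\sin(\theta/2)|^\alpha$.

\smallskip
The proof does not construct approximate eigenvectors. We expand a ratio of three consecutive characteristic polynomials at points away from the spectrum, where the identity of Geronimo--Case and Borodin--Okounkov \cite{GC,BO} is available. Since the expansion holds to every order, it survives analytic continuation to a small contour around the eigenvalue.

\subsection*{Structure of the article}
Notation is fixed in Section~\ref{sec:def}. The theorems are stated in Section~\ref{sec:results} and discussed in Section~\ref{sec:disc}. Section~\ref{sec:limit} concerns the limiting eigenvalue problem. The expansion is proved in Section~\ref{sec:main}, and its coefficients are computed in Section~\ref{sec:coeff}. Three analytic lemmas are collected in the Appendix.

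\section{Definitions}\label{sec:def}

Let $\bb T=(-\pi,\pi]$ be the torus. For $f\in L^1(\bb T)$ put
\[
f_m=\frac1{2\pi}\int_{\bb T}f(\theta)e^{-im\theta}d\theta,\qquad T_n(f)=(f_{p-q})_{p,q=0}^{n-1},\qquad D_n(f)=\det T_n(f).
\]
For real $f$, let $\lambda_{k,n}(f)$ be the $k$-th smallest eigenvalue of $T_n(f)$. It is non-decreasing in $f$. On the line we use $\hat u(\xi)=\int u(x)e^{i\xi x}dx$. The Euler operator $x\,d/dx$, in whichever real variable is in use, is denoted by $\vartheta$. For $A\subset(0,\infty)$, $\spann(A)$ is the set of finite sums of elements of $A$, including $0$. We write
\[
a_*(\theta)=|2\sin(\theta/2)|^\alpha .
\]

\begin{definition}\label{def:regular}
Let $\alpha>0$, and let $R\subset(0,\infty)$ have finitely many points in each bounded interval. An even continuous function $a$ on $\bb T$ is a \emph{regular symbol} of order $\alpha$ with exponent set $R$ if it is positive and $C^\infty$ on $\bb T\setminus\{0\}$, and there are $\mu>0$ and $\kappa_\gamma\in\bb R$ such that, for all $L>0$ and $l\ge0$,
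\[
\vartheta^l\Big(\frac{a(\theta)}{\mu\theta^\alpha}-1-\sum_{\gamma\in R,\,\gamma<L}\kappa_\gamma\theta^\gamma\Big)=\mc O(\theta^L),\qquad\theta\downarrow0 .
\]
To such a symbol we attach the set
\[
\Sigma=\spann\big(R\cup\{1+j\alpha:j=0,1,2,\dots\}\big).
\]
\end{definition}

The set $\Sigma$ is closed under addition, contains the non-negative integers, and has finitely many points in each bounded interval.

\begin{definition}\label{def:expansion}
A sequence $(x_n)$ in a Banach space has a \emph{$\Sigma$-expansion} if there are polynomials $P_\gamma$, $\gamma\in\Sigma$, with coefficients in that space, such that for every $L$
\[
x_n=\sum_{\gamma\in\Sigma,\,\gamma\le L}n^{-\gamma}P_\gamma(\log n)+\mc O(n^{-L}).
\]
\end{definition}

Such a formula determines the $P_\gamma$ with $\gamma<L$. It is therefore enough to produce one formula of this type for each $L$.

Finally, let $\mc D=\{u\in H^{\alpha/2}(\bb R):\supp u\subset[0,1]\}$ and
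\[
\mc E(u,v)=\frac1{2\pi}\int_{\bb R}|\xi|^\alpha\hat u(\xi)\overline{\hat v(\xi)}\,d\xi,\qquad u,v\in\mc D .
\]
This is a closed form in $L^2(0,1)$ with compactly embedded domain. We denote its eigenvalues by $0<\Lambda_1\le\Lambda_2\le\cdots$ and corresponding orthonormal eigenfunctions by $\varphi_k$.

\section{Results}\label{sec:results}

Throughout, $k\ge1$ is fixed and $n\to\infty$.

\subsection{The complete expansion}

\begin{theorem}\label{thm:main}
Let $a$ be a regular symbol of any order $\alpha>0$. Then $n^\alpha\lambda_{k,n}(a)$ has a $\Sigma$-expansion. That is, there are polynomials $P_\gamma$ such that for every $L$
\[
\lambda_{k,n}(a)=n^{-\alpha}\Big(\sum_{\gamma\in\Sigma,\,\gamma\le L}n^{-\gamma}P_\gamma(\log n)+\mc O(n^{-L})\Big).
\]
We have $P_0=\mu\Lambda_k$. For $\gamma<1$, $P_\gamma$ is a constant which depends only on $k,\alpha,\mu$ and the $\kappa_\beta$ with $\beta\le\gamma$.
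\end{theorem}

\subsection{Explicit coefficients}

The first correction requires no smoothness.

\begin{theorem}\label{thm:first}
Let $a$ be even and continuous on $\bb T$ and positive away from $0$. Suppose that
\[
a(\theta)=\mu|\theta|^\alpha\big(1+\kappa|\theta|^\gamma+o(|\theta|^\gamma)\big),\qquad\theta\to0,
\]
where $\alpha,\mu,\gamma>0$ and $\kappa\in\bb R$.
\begin{itemize}
\item[(i)] If $\gamma<1$, then $M_k(\gamma)=\frac1{2\pi}\int|\xi|^{\alpha+\gamma}|\hat\varphi_k(\xi)|^2d\xi$ is finite and
\[
n^\alpha\lambda_{k,n}(a)=\mu\Lambda_k+\mu\kappa M_k(\gamma)n^{-\gamma}+o(n^{-\gamma}).
\]
\item[(ii)] If $\gamma=1$, then
\[
n^\alpha\lambda_{k,n}(a)=\mu\Lambda_k\Big(1+\frac{2\alpha\kappa}{\pi}\,\frac{\log n}{n}\Big)+o\Big(\frac{\log n}n\Big).
\]
\item[(iii)] If $\gamma>1$, then $n^\alpha\lambda_{k,n}(a)=\mu\Lambda_k(1-\alpha\ell(a)/n)+o(1/n)$, where
\[
\ell(a)=\frac\alpha2-\frac1{4\pi}\int_{\bb T}\log\Big(\frac{a(\theta)}{\mu a_*(\theta)}\Big)\frac{d\theta}{\sin^2(\theta/2)} .
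\]
\end{itemize}
\end{theorem}

The symbol $a_*$ is regular with $R=\{2,4,6,\dots\}$, so one might expect only integer powers in its expansion. This is usually false.

\begin{theorem}\label{thm:pure}
The sequence $n^\alpha\lambda_{k,n}(a_*)$ has an asymptotic power series in $1/n$ if and only if $\alpha$ is an even integer. For every $\alpha$, the terms with exponent less than $1+\alpha$ are integer powers without logarithms. Furthermore:
\begin{itemize}
\item[(i)] if $\alpha$ is not an integer, then
\[
P_{1+\alpha}=-\frac{\alpha\,\Gamma(-\frac{1+\alpha}2)}{2^{1+\alpha}\sqrt\pi\,\Gamma(-\frac\alpha2)}\,\Lambda_k^2\neq0;
\]
\item[(ii)] if $\alpha$ is an odd integer, then $P_{1+\alpha}$ has degree one, with leading coefficient
\[
-\frac{\alpha}{2^\alpha\pi}\binom{\alpha/2}{(\alpha+1)/2}\Lambda_k^2\ne0 .
\]
\end{itemize}
\end{theorem}

\subsection{Killed heavy-tailed random walks}

Let $\alpha\in(0,2)$ and consider the step distribution $p(x)=|x|^{-1-\alpha}/(2\zeta(1+\alpha))$, $x\in\bb Z\setminus\{0\}$. The series for the polylogarithm \cite[\S25.12]{DLMF} gives, for $|\theta|<2\pi$,
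\[
1-\phi(\theta)=\mu|\theta|^\alpha-\sum_{j\ge1}\frac{(-1)^j\zeta(1+\alpha-2j)}{(2j)!\,\zeta(1+\alpha)}\theta^{2j},\qquad
\mu=\frac{\pi}{2\zeta(1+\alpha)\Gamma(1+\alpha)\sin\frac{\pi\alpha}2}.
\]
The case $\alpha=1$ follows by continuity. Thus $1-\phi$ is regular with $R=\{2j-\alpha:j\ge1\}$, and Theorems~\ref{thm:main} and~\ref{thm:first} yield the following.

\begin{corollary}\label{cor:walk}
Let $\rho_{k,n}$ be the $k$-th largest eigenvalue of $(p(x-y))_{x,y=1}^n$. Then $n^\alpha(1-\rho_{k,n})$ has a $\Sigma$-expansion, and
\[
n^\alpha(1-\rho_{k,n})-\mu\Lambda_k=
\begin{cases}
-\alpha\mu\Lambda_k\,\ell(1-\phi)\,n^{-1}+o(n^{-1}),&\alpha<1,\\[2pt]
-3\pi^{-3}\Lambda_k\,n^{-1}\log n+\mc O(n^{-1}),&\alpha=1,\\[2pt]
\frac{\zeta(\alpha-1)}{2\zeta(1+\alpha)}\|\varphi_k'\|_2^2\,n^{\alpha-2}+o(n^{\alpha-2}),&\alpha>1 .
\end{cases}
\]
\end{corollary}

\section{Discussion and scope of the results}\label{sec:disc}

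\subsection*{Effective length and extrapolation}
By Theorem~\ref{thm:first}(iii), the $n$ sites behave to first order like an interval of length $n+\ell(a)$, with the same shift for all $k$. For $a_*$ this length is $n+\alpha/2$, in agreement with the exact eigenvalues $4\sin^2\frac{\pi k}{2(n+1)}$ at $\alpha=2$.

Theorem~\ref{thm:pure} limits the accuracy of any approximation of $n^\alpha\lambda_{k,n}(a_*)$ by a polynomial in $1/n$. Unless $\alpha$ is an even integer, the error cannot be $o(n^{-1-\alpha})$. Theorem~\ref{thm:main} says which functions must be added to reach any prescribed order.

\subsection*{Relation to earlier methods}
Analytic dependence on a parameter is a familiar way of extending asymptotics of Toeplitz determinants, see \cite{Ehrhardt}. Here the parameter is the rescaled spectral variable.

We also need the $\Lambda_k$ to be simple. This is known for $1\le\alpha<2$ from \cite{Kwasnicki}, and for $0<\alpha<2$ from \cite{FGMP}. Our proof for all $\alpha>0$ combines a dilation identity of Pohozaev type with the division by a real zero familiar from de Branges spaces \cite{deBranges}.

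\subsection*{What is not covered}
We make no claim of uniformity in $k$ or of convergence of the series. We do not treat symbols with several zeros or asymmetric walks. In the asymmetric case the matrices are not self-adjoint, and Section~\ref{sec:limit} would have to be replaced.

\section{The limiting eigenvalue problem}\label{sec:limit}

From now on we divide the symbol by $\mu$, so that $\mu=1$, and we put $h=1/n$. The symbol $a$ is regular unless stated otherwise.

For $v\in\bb C^n$ define $\hat v(\xi)=\sqrt h\sum_{p=0}^{n-1}v_pe^{iph\xi}$ when $|\xi|\le\pi/h$, and $\hat v(\xi)=0$ otherwise. Then, for even $f$,
\begin{equation}\label{eq:form}
\|v\|^2=\frac1{2\pi}\int|\hat v(\xi)|^2d\xi,\qquad\langle T_n(f)v,v\rangle=\frac1{2\pi}\int f(h\xi)|\hat v(\xi)|^2d\xi .
\end{equation}
We include a proof of \eqref{eq:classical} because the eigenvectors will be needed too.

\begin{lemma}\label{lem:limit}
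For every $k$, $n^\alpha\lambda_{k,n}(a)\to\Lambda_k$. If $v_{k,n}$ are orthonormal eigenvectors, then every subsequence of $(\hat v_{k,n})_n$ has a further subsequence converging in $L^2$ to the Fourier transform of a normalised eigenfunction for $\Lambda_k$.
\end{lemma}

\begin{proof}
The function $h^{-\alpha}a(h\xi)$ is comparable to $|\xi|^\alpha$ on $|\xi|\le\pi/h$ and converges to it locally uniformly. If $u\in C_c^\infty(0,1)$ and $v_p=\sqrt h\,u(ph)$, Poisson summation gives $\hat v=\hat u+\mc O(h^L)$ on $|\xi|\le\pi/h$, for all $L$. The space $C_c^\infty(0,1)$ is dense in $\mc D$, by dilation and mollification. The min-max principle therefore gives $\limsup n^\alpha\lambda_{k,n}\le\Lambda_k$.

For $j\le k$ we have $|\hat v_{j,n}|\le1$ and $|\hat v_{j,n}'|\le1$ on $|\xi|<\pi/h$. By the upper bound just proved, $\int_{|\xi|>T}|\hat v_{j,n}|^2=\mc O(T^{-\alpha})$. So along a subsequence $\hat v_{j,n}\to\hat u_j$ locally uniformly and in $L^2$. The $u_j$ are orthonormal, and they are supported in $[0,1]$ as weak limits of measures on $[0,1]$.

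By Fatou's lemma, $\mc E(u,u)\le\liminf n^\alpha\lambda_{j,n}\,\|u\|^2$ on the span of $u_1,\dots,u_j$, the limit being taken along the subsequence. Min-max now gives the matching lower bound. Finally, $\mc E(u_j,u_j)\le\Lambda_j$ and orthonormality show, by induction on $j$, that $u_j$ is an eigenfunction for $\Lambda_j$.
\end{proof}

\begin{lemma}\label{lem:simple}
For every $\alpha>0$, all the eigenvalues $\Lambda_k$ are simple.
\end{lemma}

\begin{proof}
Suppose that the eigenspace $E$ of $\Lambda$ has dimension at least two, and put $\mc E_\Lambda=\mc E-\Lambda\langle\cdot,\cdot\rangle$. Choose $\xi_0\in\bb R$ and $u_0\in E$ with $\hat u_0(\xi_0)\ne0$. Then choose $u\in E\setminus\{0\}$ with $\hat u(\xi_0)=0$.

For $g\in\mc D$ with $\hat g(\xi_0)=0$, define $g^\sharp$ by $\widehat{g^\sharp}=\hat g/(\xi-\xi_0)$. It is a constant multiple of $e^{-i\xi_0x}\int_0^xe^{i\xi_0y}g(y)dy$, so it belongs to $\mc D\cap H^{\alpha/2+1}(\bb R)$. Put $U=u^\sharp$. For every such $g$,
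\[
\mc E_\Lambda(U,g)=\mc E_\Lambda(u,g^\sharp)=0 .
\]
Also $\mc E_\Lambda(U,u_0)=0$, because $u_0\in E$. These $g$ together with $u_0$ span $\mc D$, so $U\in E$.

Since $U$ has an extra derivative, $g=xU'+U/2$ lies in $\mc D$. We have $\hat g=-\xi\hat U'-\hat U/2$, and hence
\[
0=\re\mc E_\Lambda(U,g)=-\frac1{4\pi}\int(|\xi|^\alpha-\Lambda)\big(\xi|\hat U|^2\big)'d\xi=\frac\alpha{4\pi}\int|\xi|^\alpha|\hat U|^2d\xi .
\]
The boundary terms vanish along a sequence because $|\xi|^\alpha|\hat U|^2$ is integrable. This contradicts $U\ne0$.
\end{proof}

\section{Proof of the complete expansion}\label{sec:main}

Let $\re z>0$ and put
\[
w=zh^\alpha,\qquad V=\log(a+w),\qquad\delta=\min(\alpha,\tfrac12).
\]
All functions below are holomorphic in $z$, and estimates are locally uniform in $z$. Let $\Phi$ be the conjugate function of $V$, so that $i\Phi=\sum_{m>0}V_me^{im\theta}-\sum_{m<0}V_me^{im\theta}$. Put $b=e^{-i\Phi}$.

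We use the following identity \cite{GC,BO,BaW}. If $\sum_m(|V_m|+|m||V_m|^2)<\infty$, then
\[
D_N(e^V)=\exp\Big(NV_0+\sum_{m\ge1}mV_mV_{-m}\Big)\det(I-H_N\tilde H_N),
\]
where $H_N=(b_{N+p+q+1})_{p,q\ge0}$ and $\tilde H_N=((1/b)_{-N-p-q-1})_{p,q\ge0}$. The hypothesis holds here, since $V_m=\mc O(|m|^{-1-\delta})$ for fixed $w$ by Lemma~\ref{lem:fourier}. As $V$ is even, $\Phi$ is odd and $\tilde H_N=H_N$. The exponential factors cancel in the ratio
\begin{equation}\label{eq:ratio}
\frac{D_{n+1}(a+w)D_{n-1}(a+w)}{D_n(a+w)^2}=\frac{\det(I-H_{n+1}^2)\det(I-H_{n-1}^2)}{\det(I-H_n^2)^2}.
\end{equation}
We expand $\Phi$, then $b_m$, and then this ratio.

\subsection{The phase}

Let $\mc S$ be the algebra of continuous functions $u$ on $\bb R$, smooth away from $0$, for which there is a $p$ such that
\[
|u(s)|\lesssim(1+|s|)^p,\qquad|\vartheta^lu(s)|\lesssim_l\min(1,|s|^\delta)(1+|s|)^p\quad(l\ge1).
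\]
It is stable under $\vartheta$ and contains the polynomials. A family $f_h(s)$ has an \emph{inner expansion} if there are $u_{\gamma,r}\in\mc S$, finitely many for each $\gamma\in\Sigma$, with the following property. For every $L$ there is $\varepsilon\in(0,1)$ such that
\begin{equation}\label{eq:inner}
\vartheta^l\Big(f_h-\sum_{\gamma\le L}\sum_rh^\gamma(\log h)^ru_{\gamma,r}\Big)(s)=\mc O\big(h^L\min(1,|s|^\delta)\big),\qquad l=0,1,2,\quad|s|\le h^{-\varepsilon}.
\end{equation}
A term with $\gamma>L$ whose coefficient vanishes at $s=0$ can be absorbed in the error by decreasing $\varepsilon$.

It is convenient to use the variable $x=2\tan(\theta/2)$, which we call $y$ when it is integrated. For an even function, conjugation on $\bb T$ becomes
\begin{equation}\label{eq:hilbert}
\Phi=\mc HV,\qquad\mc Hv(x)=\frac{2x}\pi\,\mathrm{p.v.}\!\int_0^\infty\frac{v(y)}{x^2-y^2}\,dy .
\end{equation}
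The operator $\mc H$ annihilates constants and commutes with dilations. Since $|a+w|\gtrsim a+h^\alpha$, we have $|\vartheta^lV(y)|\lesssim\min(1,(y/h)^\delta)$ for $l\ge1$. By Lemma~\ref{lem:conj}, all $\vartheta^l\Phi$ with $l\ge0$ are bounded uniformly in $h$. Near $\theta=\pi$, all $\theta$-derivatives of $\Phi$ are bounded too, because $V$ is bounded in $L^1(\bb T)$ and uniformly smooth away from $0$. Therefore
\begin{equation}\label{eq:global}
|\partial_\theta^lb(\theta)|\lesssim_l|\theta|^{-l},\qquad l\ge0,\quad\theta\in\bb T\setminus\{0\}.
\end{equation}

\begin{proposition}\label{prop:phase}
The functions $\Phi$ and $b$, evaluated at $\theta=hs$, have inner expansions. Their terms of exponent zero are $\Phi_0(s,z)=\mc H[\log(y^\alpha+z)](s)$ and $e^{-i\Phi_0(s,z)}$, respectively.
\end{proposition}

\begin{proof}
\emph{Step 1: decomposition of $V$.} In the variable $y$, the function $A=a/y^\alpha$ has an expansion as in Definition~\ref{def:regular}, with exponents in $R'=\spann(R\cup\{2\})\setminus\{0\}$. Put $\eta=y^\alpha/(y^\alpha+w)$. For small $y$,
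\[
V-\log(y^\alpha+w)=\log\big(1+(A-1)\eta\big).
\]
For $\re w\ge0$ we have $|\vartheta^l\partial_w^j\eta|\lesssim y^{-j\alpha}$. Expanding the logarithm gives polynomials $G_\gamma$, $\gamma\in R'$, with $G_\gamma(0)=0$, such that for every $M$
\begin{equation}\label{eq:decomp}
V=\log(y^\alpha+w)+\mathbf 1_{y<1}\sum_{\gamma\in R',\,\gamma<M}y^\gamma G_\gamma(\eta)+W(y,w).
\end{equation}
Uniformly for $\re w\ge0$ and $|w|\le1$, the remainder satisfies
\[
|\vartheta^l\partial_w^jW|\lesssim y^{M-j\alpha}\quad(y<1),\qquad|\partial_w^jW|\lesssim\log(2+y)\quad(y\ge1).
\]
We apply $\mc H$ to each part of \eqref{eq:decomp} and write $x=h\xi$. The first part gives exactly $\Phi_0(\xi,z)$. By Lemma~\ref{lem:conj}, both $\Phi_0$ and $e^{-i\Phi_0}$ belong to $\mc S$, with $p=0$.

\emph{Step 2: the remainder.} Given $q$, take $M>q\alpha+q+2$. For $j\le q$, the even extension of $\partial_w^jW$ is then bounded in $C^{q+1}(-1,1)$. Hence all the derivatives $\partial_x^l\partial_w^j\mc HW$ with $l,j\le q$ are bounded for $|x|\le1/2$, up to $w=0$. Since $\mc HW$ is odd in $x$, Taylor's formula gives
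\begin{equation}\label{eq:taylor}
\mc HW=\sum_{l\text{ odd}}\sum_jc_{l,j}x^lw^j+\text{error},\qquad c_{1,j}=-\frac{2}{\pi\,j!}\int_0^\infty\partial_w^jW(y,0)\frac{dy}{y^2}.
\end{equation}
The sum is finite. For $q$ large in terms of $L$, the error satisfies the bound in \eqref{eq:inner}, in the variable $\xi$, on $|\xi|\le h^{-1/2}$. Note that $x^lw^j=h^{l+j\alpha}\xi^lz^j$ and $l+j\alpha\in\Sigma$.

\emph{Step 3: the singular terms.} Let $K_\gamma=\mc H[\mathbf 1_{y<1}y^\gamma G_\gamma(\eta)]$. Write $G_\gamma(1/(1+w))=\sum_jg_{\gamma,j}w^j$ for $|w|<1$. In this step, $h$ is a continuous parameter. The substitution $y=ht$ gives
\[
h^{-\gamma}K_\gamma=\frac{2\xi}\pi\,\mathrm{p.v.}\!\int_0^{1/h}\frac{t^\gamma\,G_\gamma(t^\alpha/(t^\alpha+z))}{\xi^2-t^2}\,dt .
\]
Only the upper limit depends on $h$. So at fixed $\xi$ and $z$, as long as $|x|,|w|<1$,
\[
h\partial_h\big(h^{-\gamma}K_\gamma\big)=h^{-\gamma}\frac{2x\,G_\gamma(1/(1+w))}{\pi(1-x^2)}=\frac2\pi\sum_{l\text{ odd}}\sum_{j\ge0}g_{\gamma,j}h^{l+j\alpha-\gamma}\xi^lz^j .
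\]
Integrating in $h$, we obtain a function $\Phi_\gamma$, independent of $h$, such that
\begin{equation}\label{eq:Kgamma}
K_\gamma=h^\gamma\Phi_\gamma(\xi,z)+\frac2\pi\sum_{l\text{ odd}}\sum_{j\ge0}g_{\gamma,j}\,e_{l+j\alpha-\gamma}\,x^lw^j,\qquad
e_\beta=\begin{cases}1/\beta,&\beta\ne0,\\ \log h,&\beta=0.\end{cases}
\end{equation}
The series converges, and only finitely many of its terms contain a logarithm.

We claim that $\Phi_\gamma\in\mc S$. Split the function defining $K_\gamma$ by a smooth cutoff. The part supported in $[3/4,1]$ gives an odd analytic function on $|x|\le1/2$, and Lemma~\ref{lem:conj} applies to the rest. Thus $|\vartheta^lK_\gamma|\lesssim\min(1,|\xi|^\delta)$ for $|x|\le1/2$ and all $l\ge0$, uniformly in $h$. Now apply $\vartheta^l$ to \eqref{eq:Kgamma} at fixed $h$, and then choose $h=c/(1+|\xi|)$ with $c$ small. This gives
\[
|\vartheta^l\Phi_\gamma(\xi,z)|\lesssim\min(1,|\xi|^\delta)(1+|\xi|)^{\gamma+1},
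\]
as claimed.

\emph{Step 4: change of variable and exponentiation.} We now have an inner expansion of $\Phi$ in the variable $\xi$, with odd coefficients. If $\theta=hs$, then $\xi=se^{J(hs)}$, where $J$ is even, analytic near $0$, and $J(0)=0$. Taylor's formula
\[
u(se^J)\sim\sum_l\frac{J^l}{l!}\vartheta^lu(s)
\]
converts it into an inner expansion in $s$, introducing only extra powers of $h^2$.

Finally, for small $\varepsilon$, the function $\Phi-\Phi_0$ and its first two $\vartheta$-derivatives are $\mc O(h^c\min(1,|s|^\delta))$ on $|s|\le h^{-\varepsilon}$, for some $c>0$. The Taylor series of the second factor in $b=e^{-i\Phi_0}e^{-i(\Phi-\Phi_0)}$ gives the expansion of $b$.
\end{proof}

\subsection{The Hankel determinant}

For $u\in\mc S$ let $\check u(t)=\frac1{2\pi}\int u(s)e^{-its}ds$, in the sense of distributions. By Lemma~\ref{lem:fourier}, $\check u$ is smooth on $t\ge1/2$, and it and each of its derivatives are $\mc O(t^{-1-\delta})$ there. Let $u_{\gamma,r}$ be the coefficients in the inner expansion of $b$. Given $L$, put
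\[
B^h(t)=\sum_{\gamma\le L}\sum_rh^\gamma(\log h)^r\check u_{\gamma,r}(t).
\]

\begin{lemma}\label{lem:bm}
Uniformly for $mh\ge1/2$,
\[
b_m=hB^h(mh)+\mc O\big(h^{L+1}(mh)^{-1-\delta}\big).
\]
\end{lemma}

\begin{proof}
Let $t=mh$ and take $\varepsilon$ from \eqref{eq:inner}. Let $\omega$ be a smooth cutoff, equal to $1$ on $[-1/2,1/2]$ and supported in $[-1,1]$. By \eqref{eq:global} and $l$ integrations by parts, the $m$-th Fourier coefficient of $(1-\omega(h^{\varepsilon-1}\theta))b(\theta)$ is $\mc O(h^{l\varepsilon}t^{-l})$. This is negligible for large $l$.

The remaining part is $\frac h{2\pi}\int\omega(h^\varepsilon s)b(hs)e^{-its}ds$, and we insert \eqref{eq:inner}. By Lemma~\ref{lem:fourier}(ii), the error contributes $\mc O(h^{L+1}t^{-1-\delta})$. By Lemma~\ref{lem:fourier}(iii), the cutoff can be removed from each main term at negligible cost.
\end{proof}

Write $B_0(t,z)=\check u_{0,0}(t)$. From $\Phi_0(cs,c^\alpha z)=\Phi_0(s,z)$ we get
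\begin{equation}\label{eq:scaleB}
B_0(t,c^\alpha z)=cB_0(ct,z),\qquad c>0 .
\end{equation}
Let $\mc B_\tau$ be the operator on $L^2(0,\infty)$ with kernel $B_0(\tau+x+y,z)$. By \eqref{eq:scaleB} and the decay of $B_0$, its Hilbert--Schmidt norm tends to zero as $z\to+\infty$, uniformly in $\tau\in[1/2,2]$. Fix a closed disc $\bb D$ in the right half-plane on which this norm is at most $1/2$. There we may define $\Psi(\tau,z)=\log\det(I-\mc B_\tau^2)$. Again by \eqref{eq:scaleB}, $\Psi(\tau,z)=\Psi(1,\tau^\alpha z)$ for $\tau$ near $1$. Hence $F=\partial_\tau^2\Psi$ satisfies
\begin{equation}\label{eq:scaleF}
F(\tau,z)=\tau^{-2}F(1,\tau^\alpha z).
\end{equation}

\begin{proposition}\label{prop:Y}
For large $n$, the ratio \eqref{eq:ratio} has a holomorphic logarithm $Y_n(z)$ on $\bb D$ such that $n^2Y_n$ has a $\Sigma$-expansion, uniformly on $\bb D$. Its term of exponent zero is $F(1,z)$.
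\end{proposition}

\begin{proof}
Fix an integer $L\ge1$ and let $X=H^L(0,\infty)$. Define the sampling operator $S:X\to\ell^2$ by $(Su)_p=\sqrt h\,u((p+\frac12)h)$, and let $S^t:\ell^2\to X'$ be its transpose. The kernel $B^h(\tau+x+y)$ has all its derivatives in $L^2((0,\infty)^2)$. It therefore defines a Hilbert--Schmidt operator $\mc B_\tau^h:X'\to X$, which depends smoothly on $\tau\in[1/2,2]$.

Let $N\in\{n-1,n,n+1\}$ and $\tau=Nh$. The $(p,q)$ entry of $S\mc B_\tau^hS^t$ is $hB^h((N+p+q+1)h)$. Since
\[
\sum_{m>N}(m-N)h^2(mh)^{-2-2\delta}=\mc O(1),
\]
Lemma~\ref{lem:bm} shows that $H_N$ is bounded in Hilbert--Schmidt norm and that $H_N=S\mc B^h_\tau S^t+\mc O(h^L)$ in that norm. With $Q=S^tS$, we obtain
\[
\det(I-H_N^2)=\det\big(I-(\mc B_\tau^hQ)^2\big)+\mc O(h^L).
\]

The bilinear form of $Q$ is the midpoint Riemann sum of $uv\in W^{L,1}(0,\infty)$. By the Euler--Maclaurin formula,
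\[
Q=Q_0+h^2Q_2+h^4Q_4+\dots+\mc O(h^L)
\]
in operator norm from $X$ to $X'$. Here $Q_0(u,v)=\int_0^\infty uv$, and $Q_{2j}(u,v)$ is a constant times $(uv)^{(2j-1)}(0)$.

The map $K\mapsto\det(I-K^2)$ is analytic on Hilbert--Schmidt operators, and its value at the leading term of $\mc B_\tau^hQ$ is $e^{\Psi(\tau,z)}\ne0$. Consequently
\begin{equation}\label{eq:logdet}
\log\det(I-H_N^2)=\Psi(\tau,z)+\sum_{0<\gamma\le L}\sum_rh^\gamma(\log h)^r\Psi_{\gamma,r}(\tau,z)+\mc O(h^L),
\end{equation}
with $\gamma\in\Sigma$ and with coefficients that are smooth in $\tau$. Take the second difference over $\tau=1-h,\,1,\,1+h$, and expand each coefficient at $\tau=1$. This produces a factor $h^2$ followed by further even powers of $h$. Since $L$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Passing to the eigenvalues}

We write $\Delta^2x_n=x_{n+1}-2x_n+x_{n-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
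By \eqref{eq:ratio}, the derivative $Z_n=Y_n'$ is the rational function
\[
Z_n(z)=\sum_j\frac1{z+n^\alpha\lambda_{j,n+1}}-2\sum_j\frac1{z+n^\alpha\lambda_{j,n}}+\sum_j\frac1{z+n^\alpha\lambda_{j,n-1}} .
\]
Let $\Omega=\bb C\setminus\{-\Lambda_j:j\ge1\}$. By Lemma~\ref{lem:limit} and the ordering of the eigenvalues, the poles of $Z_n$ eventually stay at a positive distance from any given compact subset of $\Omega$. On such a set, $Z_n=\mc O(n)$.

By Proposition~\ref{prop:Y} and Cauchy's estimate, $n^2Z_n$ has a $\Sigma$-expansion on a disc inside $\bb D$. Lemma~\ref{lem:prop} extends this expansion to $\Omega$, locally uniformly.

Let $\mc C$ be a small circle around $-\Lambda_k$. By Lemmas~\ref{lem:limit} and~\ref{lem:simple}, for large $n$ it encloses exactly the poles with $j=k$. Hence
\begin{equation}\label{eq:contour}
n^{\alpha+2}\Delta^2\lambda_{k,n}=-\frac1{2\pi i}\oint_{\mc C}z\,n^2Z_n(z)\,dz,
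\end{equation}
and the left side has a $\Sigma$-expansion.

It remains to undo the second difference. For $\beta>0$ and a polynomial $P$, the sequence $\Delta^2(n^{-\beta}P(\log n))$ has an expansion with exponents $\beta+2,\beta+4,\dots$, whose first term is
\begin{equation}\label{eq:delta2}
n^{-\beta-2}\big[(\partial-\beta)(\partial-\beta-1)P\big](\log n).
\end{equation}
The operator in brackets is invertible on polynomials and preserves their degree. We can therefore choose $P_\gamma$, successively in $\gamma\in\Sigma$, so that
\[
d_n=\lambda_{k,n}-\sum_{\gamma\le L}n^{-\alpha-\gamma}P_\gamma(\log n)
\]
satisfies $\Delta^2d_n=\mc O(n^{-\alpha-2-L})$. Since $d_n\to0$, summing twice from infinity gives $d_n=\mc O(n^{-\alpha-L})$. Lemma~\ref{lem:limit} identifies $P_0=\Lambda_k$.

The monomials $x^lw^j$ in \eqref{eq:taylor} and \eqref{eq:Kgamma} all have exponent at least $1$. So for $\gamma<1$, the term of exponent $\gamma$ in the phase is $h^\gamma\Phi_\gamma$. It has no logarithm and depends only on $\alpha$ and the $\kappa_\beta$ with $\beta\le\gamma$. In each later step, the terms of exponent $\gamma$ are computed from terms of exponent at most $\gamma$, and no logarithm appears unless one was already present. This proves the last assertion.
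\end{proof}

\section{Proofs of the formulas for the coefficients}\label{sec:coeff}

Consider the monomials $h^\gamma(\log h)^r$ occurring in the inner expansion of $\Phi$. Call $h^\sigma(\log h)^r$ \emph{isolated} if both of the following hold:
\begin{itemize}
\item no higher power of $\log h$ occurs with the exponent $\sigma$;
\item no product of occurring monomials of exponent less than $\sigma$ and of powers of $h^2$ equals $h^\sigma(\log h)^{r'}$ with $r'\ge r$.
\end{itemize}
A term of the phase which is linear in $s$ acts as a change in the length of the interval. The next lemma makes this precise.

\begin{lemma}\label{lem:shift}
Let $\sigma=1+j\alpha$. Suppose that $h^\sigma(\log h)^r$ is isolated and that its coefficient in $\Phi$ is $cz^js$. Then $P_\sigma$ has degree at most $r$, and its coefficient of degree $r$ is
\[
(-1)^{r+j+1}\alpha c\,\Lambda_k^{j+1}.
\]
\end{lemma}

\begin{proof}
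The coefficient of this monomial in $b$ is $-icz^js\,e^{-i\Phi_0}$, so in $B^h$ it is $cz^j\partial_tB_0$. In \eqref{eq:logdet} it is therefore $cz^j\partial_\tau\Psi$, and in $n^2Y_n$ it is $cz^j\partial_\tau F(1,z)$.

Write $\Lambda=\Lambda_k$ and $\Res f=\frac1{2\pi i}\oint_{\mc C}f\,dz$. We know that $\partial_zF(1,\cdot)=\lim n^2Z_n$ extends to $\Omega$. For a polynomial $G$, the quantity $\Res(G\,Z_n)$ is the second difference of $N\mapsto G(-n^\alpha\lambda_{k,N})$ at $N=n$. Theorem~\ref{thm:main}, with $L>2$, then gives
\[
\Res\big(G\,\partial_zF(1,\cdot)\big)=\partial_\tau^2G(-\Lambda\tau^{-\alpha})\big|_{\tau=1}.
\]
Taking $G=1$, for every $k$, shows that $F(1,\cdot)$ itself extends to $\Omega$. Integrating by parts and using \eqref{eq:scaleF}, we find for $\tau$ near $1$
\[
\Res\big(G'F(\tau,\cdot)\big)=-\partial_\tau^2G(-\Lambda\tau^{-\alpha}).
\]
Choose $G'(z)=z^j$ and differentiate in $\tau$. The coefficient of our monomial in \eqref{eq:contour} is
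\[
-\Res\big(z\,\partial_z(cz^j\partial_\tau F)\big)=c\Res(z^j\partial_\tau F)=-\alpha c\Lambda(-\Lambda)^j(\alpha+\sigma)(\alpha+\sigma+1).
\]
By \eqref{eq:delta2}, undoing the second difference divides the top logarithmic coefficient by $(\alpha+\sigma)(\alpha+\sigma+1)$. Finally, $\log h=-\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
We first assume that $a$ is regular, with $R\subset[\gamma,\infty)$.

\noindent\textbf{Case (iii).} The only term of the phase with exponent in $(0,1]$ is $chs$. By \eqref{eq:decomp}--\eqref{eq:Kgamma},
\[
c=c_{1,0}+\frac2\pi\sum_{\beta\in R',\,\beta<M}\frac{g_{\beta,0}}{1-\beta}=-\frac2\pi\int_0^\infty\log\Big(\frac a{y^\alpha}\Big)\frac{dy}{y^2}.
\]
We have
\[
\frac{a_*}{y^\alpha}=\Big(1+\frac{y^2}4\Big)^{-\alpha/2},\qquad\int_0^\infty\log\Big(1+\frac{y^2}4\Big)\frac{dy}{y^2}=\frac\pi2,\qquad\frac{dy}{y^2}=\frac{d\theta}{4\sin^2(\theta/2)}.
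\]
Hence $c=\ell(a)$. Lemma~\ref{lem:shift} with $j=r=0$ gives $P_1=-\alpha\ell(a)\Lambda_k$.

\noindent\textbf{Case (ii).} Here $G_1(\eta)=\kappa\eta$, so $g_{1,0}=\kappa$. By \eqref{eq:Kgamma}, the monomial $h\log h$ is isolated, with coefficient $2\kappa s/\pi$. Apply Lemma~\ref{lem:shift} with $j=0$ and $r=1$.

\noindent\textbf{Case (i).} Let $\Theta_n(a)=\sum_{j\le k}\lambda_{j,n}(a)$. By Ky Fan's minimum principle, for any real symbol $\tilde a$,
\begin{equation}\label{eq:kyfan}
\Theta_n(\tilde a)\le\Theta_n(a)+\sum_{j\le k}\langle T_n(\tilde a-a)v_{j,n},v_{j,n}\rangle,
\end{equation}
where the $v_{j,n}$ are the eigenvectors of $T_n(a)$.

Fix $\gamma'\in(\gamma,1)$ and take $\tilde a=a-c|2\sin(\theta/2)|^{\alpha+\gamma'}$, which is regular for small $c>0$. By the last assertion of Theorem~\ref{thm:main}, $\Theta_n(a)-\Theta_n(\tilde a)=\mc O(n^{-\alpha-\gamma'})$. Then \eqref{eq:kyfan} and \eqref{eq:form} give
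\[
\sup_n\int|\xi|^{\alpha+\gamma'}|\hat v_{j,n}(\xi)|^2d\xi<\infty,\qquad j\le k.
\]
The same argument applies to the eigenvectors of $T_n(a_*)$.

For both symbols, $|\hat v_{j,n}|^2\to|\hat\varphi_j|^2$ in $L^1$, by Lemmas~\ref{lem:limit} and~\ref{lem:simple}. In particular $M_j(\gamma)<\infty$. The function $h^{-\alpha-\gamma}(a-a_*)(h\xi)$ is $\mc O(|\xi|^{\alpha+\gamma})$ and converges locally uniformly to $\kappa|\xi|^{\alpha+\gamma}$. Apply \eqref{eq:kyfan} to the pair $a,a_*$ in both orders. The moment bound lets us pass to the limit, and gives
\[
n^{\alpha+\gamma}\big(\Theta_n(a)-\Theta_n(a_*)\big)\longrightarrow\kappa\sum_{j\le k}M_j(\gamma).
\]
Subtract the same statement for $k-1$. Since $n^\alpha\lambda_{k,n}(a_*)=\Lambda_k+\mc O(1/n)$ by Case (iii), this proves (i).

\noindent\textbf{Continuous symbols.} Write $a=a_*e^v$. Let $\chi$ be a smooth even cutoff with values in $[0,1]$, equal to $1$ on $|\theta|\le r/2$ and supported in $|\theta|\le r$. Let $\tilde v$ be smooth and even, with $|v-\tilde v|\le r^2$.

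If $\gamma\le1$, fix $\varepsilon>0$ and put
\[
v_\pm=\chi\,(\kappa\pm\varepsilon)|\theta|^\gamma+(1-\chi)(\tilde v\pm r^2).
\]
For small $r$, the symbols $a_\pm=a_*e^{v_\pm}$ are regular and $a_-\le a\le a_+$. Use monotonicity of the eigenvalues and let $\varepsilon\to0$.

If $\gamma>1$, then $|v|\le C|\theta|^{\beta}$ with $\beta=\min(\gamma,2)$. Replace the first term of $v_\pm$ by $\pm C\chi|\theta|^\beta$. Again $a_-\le a\le a_+$, and now $\ell(a_\pm)-\ell(a)=\mc O(r^{\beta-1})$. Let $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
For $a_*$, the set $R'$ consists of the positive even integers. By Steps 2--4 of the proof of Proposition~\ref{prop:phase}, the exponents in the phase are even integers and numbers $l+j\alpha$ with $l$ odd. A logarithm requires $l+j\alpha$ to be an even integer.

If $\alpha$ is an even integer, all exponents are therefore integers and there are no logarithms. For general $\alpha$, the same is true below the exponent $1+\alpha$. These properties pass to the expansion of the eigenvalues. It remains to prove (i) and (ii).

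Differentiating \eqref{eq:decomp} at $w=0$ shows that $g_{\gamma,1}$ is the coefficient of $y^\gamma$ in $y^\alpha/a_*=(1+y^2/4)^{\alpha/2}$.

\noindent\textbf{Case (i).} The monomial $h^{1+\alpha}$ is isolated, with coefficient $czs$. By \eqref{eq:taylor} and \eqref{eq:Kgamma},
\[
c=c_{1,1}+\frac2\pi\sum_{\gamma\in R',\,\gamma<M}\frac{g_{\gamma,1}}{1+\alpha-\gamma}
=-\frac2\pi\,\mathrm{f.p.}\!\int_0^\infty y^{-\alpha-2}\Big(1+\frac{y^2}4\Big)^{\alpha/2}dy .
\]
Here f.p.\ denotes the Hadamard finite part at $0$, and we used $\mathrm{f.p.}\int_0^\infty y^{-\alpha-2}dy=0$. By analytic continuation of Euler's beta integral, the last integral equals $2^{-\alpha-2}\sqrt\pi\,\Gamma(-\frac{1+\alpha}2)/\Gamma(-\frac\alpha2)$. Lemma~\ref{lem:shift} with $j=1$ and $r=0$ gives $P_{1+\alpha}=\alpha c\Lambda_k^2$.

\noindent\textbf{Case (ii).} The first logarithm comes from $l=j=1$ and $\gamma=1+\alpha$ in \eqref{eq:Kgamma}. So $h^{1+\alpha}\log h$ is isolated, with coefficient $czs$, where
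\[
c=\frac2\pi\,g_{1+\alpha,1}=\frac1{2^\alpha\pi}\binom{\alpha/2}{(\alpha+1)/2}.
\]
This is non-zero because $\alpha/2$ is not an integer. Apply Lemma~\ref{lem:shift} with $j=r=1$.
\end{proof}

\appendix

\section{Estimates for conjugate functions and Fourier integrals}

\begin{lemma}\label{lem:conj}
Suppose that $|\vartheta^lv(y)|\le C_l\min(1,(y/h)^\delta)$ for all $y>0$ and $l\ge1$. Then $|\vartheta^l\mc Hv(x)|\lesssim C_{l+1}\min(1,(|x|/h)^\delta)$ for all $l\ge0$.
\end{lemma}

\begin{proof}
For $x>0$,
\[
\mc Hv(x)=\frac2\pi\int_0^\infty\frac{v(xt)-v(x)}{1-t^2}\,dt .
\]
The numerator is at most $C_1\min(1,(x/h)^\delta)\max(1,t)^\delta|\log t|$ in absolute value. Since $\delta<1$, this proves the case $l=0$. The other cases follow because $\vartheta$ commutes with $\mc H$.
\end{proof}

\begin{lemma}\label{lem:fourier}
Let $t\ge1/2$.
\begin{itemize}
\item[(i)] If $u\in\mc S$, then $\check u$ is smooth and $\check u^{(j)}(t)=\mc O(t^{-1-\delta})$ for each $j\ge0$.
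\item[(ii)] If $|\vartheta^lu(s)|\le\min(1,|s|^\delta)$ for $l=0,1,2$, then $|\check u(t)|\le C_\delta t^{-1-\delta}$.
\item[(iii)] If $u\in\mc S$, $T\ge1$, and $\omega$ is the cutoff from Lemma~\ref{lem:bm}, then the transform of $(1-\omega(s/T))u(s)$ is $\mc O(T^{-L}t^{-2})$ for every $L$.
\end{itemize}
\end{lemma}

\begin{proof}
Subtracting the Schwartz function $u(0)\omega$, we may assume that $u(0)=0$. Decompose $u=\sum_{m\in\bb Z}u_m$ smoothly, with $u_m$ supported in $|s|\asymp2^m$. Put $A_m=2^{m\delta}$ for $m\le0$ and $A_m=2^{mp}$ for $m>0$. Integration by parts gives
\[
|\check u_m(t)|\lesssim_lA_m2^m(1+2^mt)^{-l}.
\]
Summing with $l$ large proves (i) for $j=0$. The derivatives follow because $s^ju\in\mc S$. For (ii), take $p=0$ and $l=2$. For (iii), sum only over $2^m\gtrsim T$, with $l$ large.
\end{proof}

\section{Analytic continuation of expansions}

\begin{lemma}\label{lem:prop}
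Let $\Omega\subset\bb C$ be a domain, $D\subset\Omega$ a closed disc, and $C>0$. Suppose that on each relatively compact open subset of $\Omega$, the functions $f_n$ are holomorphic for large $n$ and are $\mc O(n^C)$. If $f_n$ has a $\Sigma$-expansion uniformly on $D$, then its coefficients extend holomorphically to $\Omega$, and the expansion holds locally uniformly there.
\end{lemma}

\begin{proof}
Fix domains $D\subset\Omega'\Subset\Omega''\Subset\Omega$. By the two-constants theorem, there is $\rho\in(0,1)$ such that
\begin{equation}\label{eq:two}
\sup_{\Omega'}|f|\le\big(\sup_D|f|\big)^\rho\big(\sup_{\Omega''}|f|\big)^{1-\rho}
\end{equation}
for all bounded holomorphic $f$ on $\Omega''$.

Let $c$ be the coefficient of $n^{-\gamma}(\log n)^r$, and take $L>\gamma$. Let $d$ bound the degrees of the $P_\beta$ with $\beta\le L$. Let $q$ be the number of functions $t^{-\beta}(\log t)^j$ with $\beta\in\Sigma\cap[0,L]$ and $j\le d$. Evaluated at $t=2^l$, these functions form a basis of the solutions of a linear recurrence in $l$ of order $q$. A combination of them is thus determined by its values at $t=1,2,\dots,2^{q-1}$.

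Apply this to the truncated expansion at the point $nt$. By inverting a fixed matrix, we recover the coefficients of the polynomial $u\mapsto n^{-\gamma}P_\gamma(\log n+u)$. From these we recover $c$, with weights of size $\mc O(n^\gamma(\log n)^d)$. There are therefore scalars $\omega_l(n)=\mc O(n^{\gamma+1})$ such that
\[
c^{(n)}:=\sum_{l<q}\omega_l(n)f_{2^ln}=c+\mc O(n^{\gamma+1-L})\quad\text{on }D .
\]
On $\Omega''$ we have $c^{(n)}=\mc O(n^{\gamma+1+C})$. By \eqref{eq:two},
\[
\sup_{\Omega'}|c^{(2n)}-c^{(n)}|=\mc O(n^{\gamma+1+C-\rho L}).
\]
For large $L$, this is summable along the powers of two. Hence $c$ extends holomorphically to $\Omega'$. As $\Omega'$ was arbitrary, it extends to $\Omega$.

The difference $f_n-\sum_{\gamma\le L}n^{-\gamma}P_\gamma(\log n)$ is now defined on $\Omega''$. It is $\mc O(n^C)$ there and $\mc O(n^{-L})$ on $D$. By \eqref{eq:two}, it is $\mc O(n^{C-\rho L})$ on $\Omega'$. Since $L$ is arbitrary, this proves the lemma.
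\end{proof}

\begin{thebibliography}{99}

\bibitem{BBGM18} M.~Barrera, A.~B\"ottcher, S.~M. Grudsky and E.~A. Maximenko. Eigenvalues of even very nice Toeplitz matrices can be unexpectedly erratic. \emph{Oper. Theory Adv. Appl.} 268 (2018).

\bibitem{BaW} E.~L. Basor and H.~Widom. On a Toeplitz determinant identity of Borodin and Okounkov. \emph{Integral Equations Operator Theory} 37 (2000).

\bibitem{BBGM15} J.~M. Bogoya, A.~B\"ottcher, S.~M. Grudsky and E.~A. Maximenko. Eigenvalues of Hermitian Toeplitz matrices with smooth simple-loop symbols. \emph{J. Math. Anal. Appl.} 422 (2015).

\bibitem{BO} A.~Borodin and A.~Okounkov. A Fredholm determinant formula for Toeplitz determinants. \emph{Integral Equations Operator Theory} 37 (2000).

\bibitem{BoW} A.~B\"ottcher and H.~Widom. From Toeplitz eigenvalues through Green's kernels to higher-order Wirtinger--Sobolev inequalities. \emph{Oper. Theory Adv. Appl.} 171 (2007).

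\bibitem{deBranges} L.~de Branges. \emph{Hilbert Spaces of Entire Functions}. Prentice-Hall, 1968.

\bibitem{DIK} P.~Deift, A.~Its and I.~Krasovsky. Eigenvalues of Toeplitz matrices in the bulk of the spectrum. \emph{Bull. Inst. Math. Acad. Sin. (N.S.)} 7 (2012).

\bibitem{Ehrhardt} T.~Ehrhardt. A status report on the asymptotic behavior of Toeplitz determinants with Fisher--Hartwig singularities. \emph{Oper. Theory Adv. Appl.} 124 (2001).

\bibitem{EGS} S.-E. Ekstr\"om, C.~Garoni and S.~Serra-Capizzano. Are the eigenvalues of banded symmetric Toeplitz matrices known in almost closed form? \emph{Exp. Math.} 27 (2018).

\bibitem{FGMP} M.~M. Fall, M.~Ghimenti, A.~M. Micheletti and A.~Pistoia. Generic properties of eigenvalues of the fractional Laplacian. \emph{Calc. Var. Partial Differential Equations} 62 (2023).

\bibitem{GC} J.~S. Geronimo and K.~M. Case. Scattering theory and polynomials orthogonal on the unit circle. \emph{J. Math. Phys.} 20 (1979).

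\bibitem{KMS} M.~Kac, W.~L. Murdock and G.~Szeg\H{o}. On the eigenvalues of certain Hermitian forms. \emph{J. Rational Mech. Anal.} 2 (1953).

\bibitem{Kesten} H.~Kesten. On the extreme eigenvalues of translation kernels and Toeplitz matrices. \emph{J. Analyse Math.} 10 (1962).

\bibitem{Kwasnicki} M.~Kwa\'snicki. Eigenvalues of the fractional Laplace operator in the interval. \emph{J. Funct. Anal.} 262 (2012).

\bibitem{DLMF} F.~W.~J. Olver et al., editors. \emph{NIST Handbook of Mathematical Functions}. Cambridge University Press, 2010.

\bibitem{Parter} S.~V. Parter. On the extreme eigenvalues of Toeplitz matrices. \emph{Trans. Amer. Math. Soc.} 100 (1961).

\bibitem{Widom58} H.~Widom. On the eigenvalues of certain Hermitian operators. \emph{Trans. Amer. Math. Soc.} 88 (1958).

\bibitem{Widom61} H.~Widom. Extreme eigenvalues of translation kernels. \emph{Trans. Amer. Math. Soc.} 100 (1961).

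\bibitem{ZRK} A.~Zoia, A.~Rosso and M.~Kardar. Fractional Laplacian in bounded domains. \emph{Phys. Rev. E} 76 (2007), 021116.

\end{thebibliography}

\end{document}
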